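\documentclass[oneside,leqno,12pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cFl{\mathcal{F}\ell}
\def\tG{\widetilde{G}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newenvironment{pf}{\noindent{\bf Proof.} }{\hfill$\square$\medskip}

\title{An elementary proof that ind--varieties of generalized flags
are homogeneous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dimitrov and Penkov identified the ind--varieties of generalized flags with
homogeneous spaces $G/P$ of the ind--groups $SL(\infty)$, $SO(\infty)$ and
$Sp(\infty)$. We give a short proof of their theorem by writing down the inverse
of the orbit map. One formula serves all classical types, and the argument uses
only Gaussian elimination. It is valid in every characteristic different from $2$.
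It also shows precisely when, in type $D$, the ind--variety consists of two copies
of $G/P$ rather than one.

Key words (2020 MSC): Primary 14M15, Secondary 14M17, 14L35.
\end{abstract}

\section*{Introduction}

A point of a classical flag variety can be viewed either as a chain of subspaces or
as a coset of a parabolic subgroup. For the ind--groups $SL(\infty)$, $SO(\infty)$
and $Sp(\infty)$ the spaces of cosets were studied in \cite{DPW}, and the
corresponding chains, the generalized flags, were found by Dimitrov and Penkov.
Their main result, \cite[Proposition 5 and Theorem 1]{DP}, states that the
generalized flags commensurable with a given generalized flag $\cF$ form an
ind--variety isomorphic to $G/P_\cF$, where $P_\cF$ is the stabilizer of $\cF$.

The proof in \cite{DP} exhausts this set by finite dimensional flag varieties and
then appeals to the finite dimensional theory. The same exhaustion is used in the
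later accounts \cite{FP1} and \cite{IP}. To carry that proof out one needs the
conjugacy of flags of equal type, which for isotropic flags comes from Witt's
theorem or from a construction of adapted isotropic bases. One also needs to know
that the resulting bijection has a regular inverse, which is usually deduced from
separability and Zariski's main theorem. In \cite{DP} this last verification, as well
as the isotropic version of the exhaustion, is left to the reader.

The purpose of this note is to replace these ingredients by one formula. Let $\cG$ be
a flag in general position. For each basis vector $e$, take the smallest member
$F$ of $\cF$ containing $e$, and project $e$ to the corresponding member of $\cG$
along the coordinate complement of $F$. This defines a unipotent operator which
carries $\cF$ to $\cG$ and depends regularly on $\cG$. The main point is that the
operator is {\it automatically} an isometry when the flags are isotropic, so nothing
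has to be orthogonalized. An arbitrary flag is brought into general position by a
signed permutation of the basis. Transitivity and the regularity of the inverse
thus follow together, for all four types at once.

The formula is a form of the reduced echelon matrix which parametrizes a big cell,
see \cite[Chapter 10]{F}. It is classical that the Weyl group translates of a big cell
cover a flag variety, see \cite{B}, and that the orthogonal and symplectic cells can
be found inside those of $SL(n)$, see \cite{LR}. We claim no novelty for these facts.
What is offered here is a direct verification which presupposes no structure theory,
and its use as the entire proof. The exhaustion is that of \cite{DP}, written
essentially as in \cite[Section 3.3]{FP1}.

The statement in \cite{DP} requires a correction in one case of type $D$, where the
ind--variety is disconnected and hence is not of the form $G/P$. This phenomenon is
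known: it is avoided in \cite{FP1} by using bases of type $B$, and it is noted in
\cite[Section 2.1]{FP2} for flags with a member $F=F^\perp$. We prove the statement
of \cite{DP} in all cases in which it is true, and show that in the remaining case
there are exactly two copies of $G/P_\cF$.

\medskip
\noindent
{\bf Conventions}
\newline
The ground field $k$ has characteristic different from $2$. Varieties are reduced
but may be reducible. The varieties and morphisms we construct are defined over
the prime field, and our linear algebra is valid over any extension of $k$, in
particular over $\bar k$. The sign $\subset$ allows equality. Statements in
\cite{DP} are numbered as in the arXiv version.

\section{Preliminaries}

An {\it ind--variety} is the union of a sequence of varieties, each closed in the
next. A {\it morphism} of ind--varieties is a map which sends each term of the first
sequence regularly into some term of the second.

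Let $V$ be a vector space with a basis $E=\{e_i\}_{i\in I}$. In type $A$ we take
$I=\N=\{1,2,\ldots\}$. In type $B$ we take $I=\Z$, and in types $C$ and $D$ we take
$I=\Z\setminus\{0\}$. In the last three types $V$ carries a bilinear form $w$,
skew--symmetric in type $C$ and symmetric otherwise, with $w(e_i,e_{-i})=1$ for
$i\geq 0$ and $w(e_i,e_j)=0$ for $i+j\neq 0$. {\it All conditions involving $w$ or
$\perp$ are to be ignored in type $A$.}

For $S\subset I$, let $\langle S\rangle$ be the span of $\{e_i\}_{i\in S}$. If
$F=\langle S\rangle$ is such a {\it coordinate subspace}, we put
$F^c:=\langle I\setminus S\rangle$. Since $F^\perp=\langle I\setminus(-S)\rangle$,
we have
\begin{equation}\label{perp}
(F^c)^\perp=(F^\perp)^c .
\end{equation}

For $n\in\N$ set $I_n:=\{i\in I \,|\, |i|\leq n\}$ and $V_n:=\langle I_n\rangle$.
Let $\tG_n$ be the group of automorphisms of $V_n$ of determinant $\pm1$ which
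preserve $w$, extended to $V$ by the identity on $V_n^c$. Let $G_n\subset\tG_n$ be
the subgroup of elements of determinant $1$. The ind--group $G:=\cup_n G_n$ is
$SL(\infty)$, $SO(\infty)$ or $Sp(\infty)$, and $H\subset G$ denotes the subgroup of
diagonal operators. A subgroup $P\subset G$ is {\it parabolic} if $P\cap G_n$ is a
parabolic subgroup of $G_n$ for every $n$, i.e. if it is closed and $G_n/(P\cap G_n)$
is projective. In this case $G/P$ is the ind--variety $\cup_n G_n/(P\cap G_n)$.

A {\it generalized flag} is a set $\cF$ of subspaces of $V$, linearly ordered by
inclusion, in which every member has an immediate predecessor or an immediate
successor, and such that every nonzero vector lies in $F''\setminus F'$ for two
consecutive members $F'\subset F''$. It is {\it isotropic} if $F\mapsto F^\perp$ is
an involution of $\cF$. It is {\it compatible} with a basis if each of its members
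is spanned by a subset of that basis.

We fix a generalized flag $\cF$ compatible with $E$, isotropic in the presence of
$w$. For $i\in I$ we denote by $F_i$ the smallest member of $\cF$ containing $e_i$.
It exists because $e_i\in F''\setminus F'$ for two consecutive members.

A generalized flag $\cG$ is {\it $E$--commensurable} with $\cF$ if it is compatible
with a basis containing all but finitely many vectors of $E$, and there are an
inclusion preserving bijection $\varphi:\cF\to\cG$ and a finite dimensional subspace
$U\subset V$ such that, for all $F\in\cF$,
\begin{equation}\label{comm}
\varphi(F)+U=F+U, \qquad \dim(\varphi(F)\cap U)=\dim (F\cap U).
\end{equation}
We write $\cFl$ for the set of all such $\cG$, assumed isotropic in the presence of
$w$. In the notation of \cite{DP} this is $\cFl(\cF,E)$ or $\cFl(\cF,w,E)$.

\section{Big cells and compatible bases}

Call a subspace $M\subset V$ an {\it $n$--modification} of $F\in\cF$ if
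$$
M=K\oplus(F\cap V_n^c), \quad\text{where}\quad K\subset V_n, \quad
\dim K=\dim(F\cap V_n).
$$
Then $M$ is also an $(n+1)$--modification of $F$, and
$M^\perp=(K^\perp\cap V_n)\oplus(F^\perp\cap V_n^c)$ is an $n$--modification of
$F^\perp$. Comparing dimensions, we see that
\begin{equation}\label{rigid}
\text{\it two $n$--modifications of $F$ coincide if one contains the other.}
\end{equation}

Let $X_n$ be the set of inclusion preserving maps $\varphi$ which assign to each
$F\in\cF$ an $n$--modification $\varphi(F)$ of $F$ and satisfy
$\varphi(F^\perp)=\varphi(F)^\perp$. The identity map of $\cF$ is a point $o\in X_n$,
and $\tG_n$ acts on $X_n$ by $(g\varphi)(F)=g(\varphi(F))$.

Again by dimension, $\varphi(F)\cap V_n$ depends only on $F\cap V_n$. Hence
$\varphi\mapsto\{\varphi(F)\cap V_n\}$ identifies $X_n$ with the projective variety of
all flags in $V_n$ which have the same type as $\{F\cap V_n\}$ and are stable under
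taking orthogonal complements in $V_n$. The inclusion $X_n\subset X_{n+1}$ is a closed
immersion, as it is induced by the closed immersions of grassmannians
$K\mapsto K\oplus(F\cap V_n^c\cap V_{n+1})$. Thus $X:=\cup_n X_n$ is an ind--variety.

The {\it big cell} of $X_n$ is
$$
\Omega_n:=\{\varphi\in X_n \,|\, V=\varphi(F)\oplus F^c \text{ for all } F\in\cF\}.
$$
It is open, since the condition on $F$ only says that $\varphi(F)\cap V_n$ and
$F^c\cap V_n$ are complementary in $V_n$, and there are finitely many such conditions.
For $\varphi\in\Omega_n$ define a linear operator $u_\varphi$ on $V$ by
\begin{equation}\label{u}
u_\varphi(e_i):=\text{the projection of $e_i$ to $\varphi(F_i)$ along $F_i^c$}.
\end{equation}

\begin{proposition}\label{section}
The map $\varphi\mapsto u_\varphi$ is a morphism $\Omega_n\to G_n$, and
$u_\varphi\, o=\varphi$.
\end{proposition}

\begin{pf}
Write $u=u_\varphi$ and $u(e_i)=e_i+x_i$ with $x_i\in F_i^c$. If $i\notin I_n$, then
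$e_i\in\varphi(F_i)$ and $x_i=0$. If $i\in I_n$, the projection takes place in $V_n$
and is regular in $\varphi$ by Cramer's rule. Moreover, $x_i$ is a combination of
vectors $e_j$ with $F_j\supsetneq F_i$. Hence $u$ is unitriangular on $V_n$ for a
suitable order of the basis, and $\det u=1$.

If $e_i\in F\in\cF$, then $u(e_i)\in\varphi(F_i)\subset\varphi(F)$. Thus
$u(F)\subset\varphi(F)$, and equality holds by (\ref{rigid}).

It remains to show that $w(u(e_i),u(e_j))=w(e_i,e_j)$. If $F_j\subset F_i^\perp$, then
$\varphi(F_j)\subset\varphi(F_i)^\perp$ and both sides vanish. Otherwise the member
$F_i^\perp$ of $\cF$ is properly contained in $F_j$, and so does not contain $e_j$.
Consequently both $e_j$ and $x_j$ lie in $(F_i^\perp)^c$, which equals $(F_i^c)^\perp$
by (\ref{perp}). This gives $w(x_i,e_j)=w(x_i,x_j)=0$. The condition
$F_j\not\subset F_i^\perp$ is symmetric in $i$ and $j$, so $w(e_i,x_j)=0$ as well.
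\end{pf}

Let $W_n\subset\tG_n$ be the finite group of those elements which permute the vectors
of $E$ up to sign.

\begin{proposition}\label{cover}
The open sets $s\Omega_n$, $s\in W_n$, cover $X_n$.
\end{proposition}

\begin{pf}
The {\it leading index} of a nonzero vector is the largest $i$ for which $e_i$ occurs
in it. For a subspace $K\subset V_n$, let $\lambda(K)$ be the set of leading indices of
its nonzero vectors. By Gaussian elimination,
\begin{equation}\label{gauss}
|\lambda(K)|=\dim K, \qquad V_n=K\oplus\langle I_n\setminus\lambda(K)\rangle .
\end{equation}
Two vectors with leading indices $i$ and $-i$ are never orthogonal. Therefore
$\lambda(K^\perp\cap V_n)\subset I_n\setminus(-\lambda(K))$, and the two sets are equal
because they have the same size.

Given $\varphi\in X_n$, put $S_F:=\lambda(F\cap V_n)$ and
$T_F:=\lambda(\varphi(F)\cap V_n)$. Then $\{S_F\}$ and $\{T_F\}$ are two chains of
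subsets of $I_n$ with $|S_F|=|T_F|$. Each chain cuts $I_n$ into layers. List the elements
of $I_n$ layer by layer, starting with the innermost layer and using the increasing order
within each layer. Let $\sigma$ be the permutation of $I_n$ which takes the first list
to the second. Since $S_F$ and $T_F$ are initial segments of equal length,
$\sigma(S_F)=T_F$. In the presence of $w$ both chains are stable under
$S\mapsto I_n\setminus(-S)$. Hence $i\mapsto -i$ reverses both lists, and
$\sigma(-i)=-\sigma(i)$.

For $i\in I_n$ set $s(e_i):=\pm e_{\sigma(i)}$, with the minus sign only in type $C$ when
$i>0>\sigma(i)$. Then $s\in W_n$, and $s(F^c\cap V_n)=\langle I_n\setminus T_F\rangle$ is
complementary to $\varphi(F)\cap V_n$ in $V_n$ by (\ref{gauss}). Thus
$s^{-1}\varphi\in\Omega_n$.
\end{pf}

By Propositions \ref{section} and \ref{cover}, the variety $X_n$ is covered by open sets
on which we have morphisms
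\begin{equation}\label{rho}
\rho_s:s\Omega_n\to\tG_n, \qquad \rho_s(\varphi):=s\,u_{s^{-1}\varphi},
\end{equation}
satisfying $\rho_s(\varphi)\,o=\varphi$ and $\det\rho_s(\varphi)=\det s$.

\section{Ind--varieties of generalized flags}

\begin{proposition}\label{ind}
The map $\varphi\mapsto\varphi(\cF)$ is a bijection from $X$ onto $\cFl$.
\end{proposition}

\begin{pf}
By (\ref{rho}), every $\varphi\in X_n$ equals $g\,o$ for some $g\in\tG_n$. Hence
$\varphi(\cF)=g\cF$ is a generalized flag, isotropic in the presence of $w$. It is
compatible with the basis $gE$ and satisfies (\ref{comm}) with $U=V_n$, so it belongs to
$\cFl$. If $\varphi(\cF)=\psi(\cF)$, then $\varphi(F)$ and $\psi(F)$ lie in one chain and
coincide by (\ref{rigid}). This proves injectivity.

Let now $\cG\in\cFl$, with $\varphi$ and $U$ as in (\ref{comm}), and let $L$ be a basis
compatible with $\cG$ for which $E\setminus L$ is finite. Then $L\setminus E$ is finite
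too. Choose $n$ so that $V_n$ contains $U$ and $L\setminus E$. Each vector of $L$ lies in
$V_n$ or in $V_n^c$, so each $M=\varphi(F)$ is the direct sum of $M\cap V_n$ and
$M\cap V_n^c$. Projecting the equality $M+U=F+U$ to $V_n^c$ and to $V_n$, we obtain
$$
M\cap V_n^c=F\cap V_n^c, \qquad (M\cap V_n)+U=(F\cap V_n)+U .
$$
As $\dim(M\cap U)=\dim(F\cap U)$, it follows that $\dim(M\cap V_n)=\dim(F\cap V_n)$.
Thus $\varphi(F)$ is an $n$--modification of $F$. Finally, $\varphi(F)^\perp$ and
$\varphi(F^\perp)$ are $n$--modifications of $F^\perp$ lying in the chain $\cG$, and are
equal by (\ref{rigid}). Hence $\varphi\in X_n$.
\end{pf}

From now on we identify $\cFl$ with $X$. This is the ind--variety structure of
\cite{DP}, since the inclusions $X_n\subset X_{n+1}$ are the embeddings of flag varieties
used there. Note also that $gE$ has the same Gram matrix as $E$. It therefore makes no
difference whether the bases in the definition of $\cFl$ are required to be isotropic.

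\section{Ind--varieties of generalized flags as homogeneous ind--spaces}

Let $P_\cF$ be the stabilizer of $\cF$ in $G$. By Proposition \ref{ind} it is also the
stabilizer of $o$. In the presence of $w$, let $N$ be the union of all $F\in\cF$ with
$F\subset F^\perp$. This is an isotropic coordinate subspace. Since $F$ and $F^\perp$ are
always comparable, every $F\in\cF$ is contained in $N$ or contains $N^\perp$. We call
$\cF$ {\it exceptional} if the type is $D$ and $N=N^\perp$.

\begin{theorem}\label{main}
$P_\cF$ is a parabolic subgroup of $G$ containing $H$.
\newline
{\rm(i)} If $\cF$ is not exceptional, the map $gP_\cF\mapsto g\cF$ is an isomorphism of
ind--varieties $G/P_\cF\cong\cFl$.
\newline
{\rm(ii)} If $\cF$ is exceptional, $\cFl$ is the disjoint union of two isomorphic open
ind--subvarieties, and the same map is an isomorphism of $G/P_\cF$ onto one of them.
\end{theorem}

\begin{pf}
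The inclusion $H\subset P_\cF$ is clear. Let $X_n^\pm$ be the union of the open sets
$s\Omega_n$ with $\det s=\pm1$. For each $n$ there are two possibilities.

(a) The type is $A$, $B$ or $C$, or the type is $D$ and $N$ contains neither $e_i$ nor
$e_{-i}$ for some $i\in I_n$. We claim that $X_n^+=X_n$. In type $C$ all determinants equal
$1$. In the other types there is $t\in W_n$ with $\det t=-1$ which preserves $F$ and $F^c$
for every $F\in\cF$: change the sign of $e_1$ in type $A$, change the sign of $e_0$ in type
$B$, and interchange the two vectors $e_{\pm i}\in N^\perp\setminus N$ in type $D$. Then
$st\Omega_n=s\Omega_n$ for all $s$, and the claim follows.

(b) The type is $D$ and $N\cap V_n$ is isotropic of dimension $n$. An element of $\tG_n$
fixing $o$ preserves $N\cap V_n$ and acts contragrediently on
$V_n/(N\cap V_n)\cong(N\cap V_n)^*$, so its determinant is $1$. Hence $\det g$ depends only
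on $g\,o$. By (\ref{rho}), $X_n^+$ and $X_n^-$ are disjoint and
$X_n^\pm=\{g\,o \,|\, g\in\tG_n,\ \det g=\pm1\}$.

In both cases $X_n^+$ is open and closed in $X_n$, and by (\ref{rho}) it is the orbit
$G_n\,o$. Put $P_n:=P_\cF\cap G_n$. The orbit map induces a bijective morphism
$G_n/P_n\to X_n^+$. On each $s\Omega_n$ with $\det s=1$ its inverse is the morphism
$\varphi\mapsto\rho_s(\varphi)P_n$. Therefore $G_n/P_n\cong X_n^+$, and in particular $P_n$
is parabolic. These isomorphisms are restrictions of the single map $gP_\cF\mapsto g\cF$,
so they give an isomorphism $G/P_\cF\cong\cup_n X_n^+$.

If $\cF$ is not exceptional, (a) holds for all large $n$, which proves (i). If $\cF$ is
exceptional, (b) holds for all $n$. Then $\cup_n X_n^+$ and $\cup_n X_n^-$ are disjoint and
open, and the operator interchanging $e_1$ and $e_{-1}$ carries one onto the other. This
proves (ii).
\end{pf}

\noindent
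{\bf Example.} In type $D$, the flag $\{0\subset\langle\N\rangle\subset V\}$ is exceptional.
So is the generalized flag formed by the spaces $\langle\{1,\ldots,m\}\rangle$, $m\geq0$,
and their orthogonal complements, although it has no member $F=F^\perp$. For an exceptional
$\cF$ there is no isomorphism at all between $\cFl$ and $G/P_\cF$, because the latter is
connected.

\medskip
The proof of Theorem \ref{main} is complete. For convenience we add a short argument for the
complementary fact, see \cite[Proposition 7]{DP}, that all quotients $G/P$ with $P\supset H$
arise in this way. Here subgroups are considered over $\bar k$, and we quote a classical
result \cite[Chapter 12]{MT}: every parabolic subgroup of $G_n$ is the stabilizer of a flag
in $V_n$, which in the presence of $w$ can be taken stable under $\perp$.

\begin{proposition}
Every parabolic subgroup $P\subset G$ containing $H$ equals $P_\cF$ for some generalized flag
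$\cF$ compatible with $E$, isotropic in the presence of $w$.
\end{proposition}

\begin{pf}
For $n\geq2$ the weights of $H\cap G_n$ on $V_n$ are distinct, so a flag with stabilizer
$P\cap G_n$ consists of coordinate subspaces. It is thus given by the initial segments of a
total preorder on $I_n$, which $i\mapsto-i$ reverses in the presence of $w$. The preorders
which yield $P\cap G_n$ in this way form a finite nonempty set $\Sigma_n$, and restriction
maps $\Sigma_{n+1}$ to $\Sigma_n$. An inverse limit of finite nonempty sets is nonempty, so
there is a total preorder $\preceq$ on $I$ whose restriction to each $I_n$ lies in
$\Sigma_n$. The spaces $\langle\{j \,|\, j\prec i\}\rangle$ and
$\langle\{j \,|\, j\preceq i\}\rangle$, $i\in I$, form a generalized flag $\cF$ of the
required kind, and $P_\cF\cap G_n=P\cap G_n$ for all $n\geq 2$.
\end{pf}

\end{document}
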